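\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\qedsymbol}{q.e.d.}

\def\C{\mathbb C}\def\F{\mathbb F}\def\H{\mathbb H}
\def\O{\mathbb O}\def\R{\mathbb R}
\def\ca{\mathfrak a}\def\cb{\mathfrak b}\def\cc{\mathfrak c}
\def\cf{\mathfrak f}\def\cg{\mathfrak g}\def\ch{\mathfrak h}
\def\ck{\mathfrak k}\def\cn{\mathfrak n}\def\cp{\mathfrak p}
\def\cq{\mathfrak q}\def\cs{\mathfrak s}\def\cv{\mathfrak v}
\def\cw{\mathfrak w}\def\cz{\mathfrak z}
\def\so{\mathfrak{so}}\def\spp{\mathfrak{sp}}
\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\ad{\operatorname{ad}}\def\Ad{\operatorname{Ad}}
\def\Im{\operatorname{Im}}\def\Exp{\operatorname{Exp}}
\def\Spin{\operatorname{Spin}}

\begin{document}

\begin{center}
{\large\bf Polar actions on noncompact symmetric spaces of rank one}
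\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small {\bf Abstract.} We determine the orbit equivalence classes of polar
actions, of arbitrary cohomogeneity, on the quaternionic hyperbolic spaces
$\H H^n$, $n\geq 2$, and on the Cayley hyperbolic plane $\O H^2$. The moduli
spaces are described explicitly. Together with the known results for real and
complex hyperbolic spaces, this completes the classification of polar actions
on noncompact symmetric spaces of rank one.}

\section{Introduction}

A closed group of isometries of a Riemannian manifold acts polarly if there is
a connected complete totally geodesic submanifold, called a section, which meets
every orbit and does so orthogonally. The dimension of a section is the
cohomogeneity of the action. On a symmetric space of noncompact type every
cohomogeneity one action is polar, with the normal geodesics as sections. One
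would like to know all polar actions on a given space up to orbit equivalence,
that is, up to isometries mapping orbits onto orbits.

For the compact symmetric spaces of rank one the answer is known. The case of
spheres is due to Dadok \cite{Da}. The projective spaces were treated by
Podest\`a and Thorbergsson \cite{PT}, and a missing example was supplied by
Gorodski and Kollross \cite{GK}.

On the hyperbolic spaces, much of the work has concerned cohomogeneity one.
Building on the examples of Berndt and Br\"uck \cite{BB}, Berndt and Tamaru
\cite{BT} classified these actions on $\C H^n$, $\H H^2$ and $\O H^2$, and
reduced the case of $\H H^n$ to a question about real subspaces of $\H^{n-1}$.
That question was answered by D\'iaz-Ramos, Dom\'inguez-V\'azquez and
Rodr\'iguez-V\'azquez \cite{DDR}. Sanmart\'in-L\'opez and Solonenko \cite{SS}
have since finished the cohomogeneity one problem in higher rank.

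Polar actions of arbitrary cohomogeneity were classified by Wu \cite{Wu} on
$\R H^n$, and by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross \cite{DDK} on
$\C H^n$. For $\H H^n$ and $\O H^2$ there are partial results. Duality with the
compact spaces handles actions with a fixed point \cite{DK} and, more
generally, actions of reductive algebraic subgroups \cite{Ko1}. Kollross found
the polar actions on $\O H^2$ that preserve a proper totally geodesic subspace
\cite{Ko2}, and gave criteria and examples for Damek-Ricci spaces \cite{Ko3}.
Recently D\'iaz-Ramos and Lorenzo-Naveiro \cite{DL} classified the polar actions
without singular orbits. The general problem for $\H H^n$ and $\O H^2$ is
recorded as open in \cite{Ko3} and \cite{DL}.

In this paper we solve it. We show that a nontrivial polar action either has a
totally geodesic orbit or comes from a polar representation, with totally real
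sections, on a subspace of a root space (Theorem \ref{reduction}). For $\H H^n$
we find all these subspaces (Theorem \ref{pairs}). They are sums of blocks of
four types, each block being the tangent space of a symmetric space, placed in
$\H^{n-1}$ according to explicit parameters. The resulting classification is
Theorem \ref{quaternionic}. For example, $\H H^2$ admits exactly $18$ polar
actions that are neither trivial nor transitive. On $\O H^2$ the polar actions of
cohomogeneity two consist of a one-parameter family and $16$ further actions
(Theorem \ref{cayley}).

The normal forms in Section 3 are modelled on those in \cite{BT} and
\cite{DDK}. Our proof for $\H H^n$ rests on the classification of polar
representations \cite{Da}, \cite{EH}. It does not use \cite{DDR} or \cite{DL},
and it recovers the classifications of actions obtained there as special cases.
For $\O H^2$ we use \cite{BB}, \cite{BT} and \cite{Ko2}.

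\section{Preliminaries}

Throughout, $M=\F H^n$ with $\F\in\{\H,\O\}$ and $n\geq2$, where $n=2$ if
$\F=\O$. The isometry group $G$ of $M$ is connected. All actions are actions of
closed connected subgroups of $G$. Let $K$ be the isotropy group at a point $o$,
let $\cg=\ck+\cp$ be the Cartan decomposition with involution $\theta$, and
identify $\cp$ with $T_oM$. We write $X=X_\ck+X_\cp$ for $X\in\cg$. We use the
inner product on $\cg$ obtained from the Killing form and $\theta$, for which the
adjoint of $\ad X$ is $-\ad\theta X$. In particular,
\begin{equation}\label{adj}
\langle T,[X,Y]\rangle=-\langle[T,X],Y\rangle\qquad(T\in\ck,\ X,Y\in\cp).
\end{equation}

A point $x$ of the ideal boundary $M(\infty)$ determines an Iwasawa decomposition
$G=KAN$ with $\cn=\cv+\cz$, $\cv=\cg_\alpha$ and $\cz=\cg_{2\alpha}$. Let
$B\in\ca$ be given by $\alpha(B)=1$. The stabilizer of $x$ is $K_xAN$. The group
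$K_x$ acts on $\cv=\H^{n-1}$ as $Sp(n-1)Sp(1)$ if $\F=\H$, and on $\cv=\R^8$ as
$\Spin(7)$ if $\F=\O$. For $0\neq X\in\cv$ the map $\ad X:\cv\to\cz$ is onto
(see \cite{BTV}). We regard subspaces of $\ca+\cn$ as subspaces of $T_oM$ by
means of $Y\mapsto Y_\cp$. For $U,U',X\in\cv$ and $Z\in\cz$, expanding
$Y_\cp=\frac12(Y-\theta Y)$ gives
\begin{gather}
[U_\cp,Z_\cp]\in\cv+\theta\cv,\qquad
\langle X,[U_\cp,Z_\cp]\rangle=\tfrac14\langle[U,X],Z\rangle,\label{vz}\\
[U_\cp,U'_\cp]\in\tfrac12[U,U']_\ck+\ck_x,\qquad
[[U_\cp,U'_\cp],B]=-[U,U']_\cp.\label{vv}
\end{gather}

\smallskip
{\sc Totally geodesic submanifolds.}
Every $0\neq U\in\cp$ is tangent to a unique totally geodesic $\F H^1$. Its
tangent space $\F U$ is called an $\F$-line. If $U,U'$ are orthonormal vectors in
one $\F$-line, then $\ad[U,U']$ preserves this line and is invertible on its
orthogonal complement in $\cp$. A subspace of $\cp$ is {\it totally real} if any
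two orthogonal nonzero vectors in it span perpendicular $\F$-lines. Totally real
subspaces are Lie triple systems. A subspace of $\cv$ is totally real precisely
when it is abelian in $\cn$.

Up to congruence, the complete totally geodesic submanifolds of $M$ are the
points, the spaces $\F'H^k$ with $\F'\subset\F$ and $2\leq k\leq n$, and the
$k$-dimensional totally geodesic subspaces $D^k$ of $\F H^1$ \cite{Wo}. We also
write $\R H^1$, $\C H^1$, $\H H^1$ for $D^1$, $D^2$, $D^4$. By Alekseevsky and
Di Scala \cite{AD}, a connected subgroup of $G$ has a totally geodesic orbit or a
fixed point in $M(\infty)$.

\smallskip
{\sc Polar representations.}
By an {\it $s$-foliation} $\cF$ of a Euclidean space $V$ we mean the
decomposition into the orbits, or leaves, of a polar representation of a compact
connected group. We use the following results.

\smallskip
(P1) \cite{Da} If $V=V'\oplus V''$ is an invariant orthogonal decomposition, then
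both summands are polar, the leaves are the products of leaves, and the sections
are the sums of sections.

\smallskip
(P2) \cite{Da}, \cite{EH} We have $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where
the leaves in $V_0$ are points, and the leaves in $V_i$, $i\geq1$, are the orbits
of the connected isotropy group $K_i$ of an irreducible simply connected compact
symmetric space $S_i$ with tangent space $V_i$. In rank one we take $S_i$ to be a
sphere. Then $S_i$ is determined by the leaves, and $K_i$ is the largest connected
subgroup of $SO(V_i)$ with these orbits. Consequently
$$
\ck(\cF):=\{T\in\so(V)\mid\langle T\sigma,\sigma\rangle=0\text{ for all sections }
\sigma\}=\ck_1\oplus\dots\oplus\ck_r.
$$
If $r\geq1$, then some element of the group induces a hyperplane reflection on a
given section $\sigma$. Moreover, $V$ is spanned by $\sigma$ and the root spaces,
and each root vector lies in a section containing a hyperplane of $\sigma$.

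\smallskip
(P3) \cite{EH} Suppose that $S_i$ has rank at least two, and let $\cq$ be the Lie
algebra of a compact connected subgroup of $K_i$ with the same orbits. Then
$\cq=\ck_i$, or $\cq=[\ck_i,\ck_i]$, or $\cq$ arises from $\so(2)+\so(7)$,
$\so(2)+\so(8)$ or $\so(3)+\so(8)$ by replacing the second summand with $\cg_2$,
$\mathfrak{spin}(7)$ or $\mathfrak{spin}(7)$, respectively. In every case
\begin{itemize}
\item[(a)] the centralizer of $\cq$ in $\ck_i$ is the centre of $\ck_i$;
\item[(b)] $\cq$ and $\ck_i$ have the same ideals isomorphic to $\spp(1)$.
\end{itemize}

\smallskip
(P4) \cite{MS}, \cite{Bo} The compact connected linear groups that are transitive
on spheres are $SO(l)$, $U(l)$, $SU(l)$, $Sp(l)$, $Sp(l)U(1)$, $Sp(l)Sp(1)$,
$G_2$, $\Spin(7)$ and $\Spin(9)$.

\smallskip
{\sc Polar actions.}
Let $H\subset G$ be closed and connected, and let $\nu$ be the normal space of
$H\cdot o$ at $o$. The following two facts can be found in
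\cite[Section 2.2]{DDK}. The first goes back to Gorodski \cite{Go}.

\smallskip
(A1) The action is polar if and only if the slice representation on $\nu$ is polar
and one, and then every, section $\sigma$ of it is a Lie triple system with
$\ch\perp[\sigma,\sigma]$. The sections through $o$ are then the submanifolds
$\exp_o\sigma$.

\smallskip
(A2) Let $H\subset H'\subset G$ be closed and connected with
$H\cdot o=H'\cdot o$. If the identity components of $H_o$ and $H'_o$ have the same
orbits on $\nu$, then $H$ and $H'$ have the same orbits on $M$.

\smallskip
For a polar action, the orbits of the identity component of $H_o$ form the
{\it slice foliation} of $\nu$. The spaces $\F'H^k$ with $\F'\neq\R$ and $k\geq2$
have no totally geodesic hypersurfaces. So the reflection in (P2) yields:

\smallskip
(A3) If the slice foliation has a leaf of positive dimension, then $\sigma$ is
totally real or lies in an $\F$-line.

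\section{The reduction}

Let $V$ be a subspace of $\cp$ (resp.\ of $\cv$) with an $s$-foliation $\cF$.
Denote by $Q(V,\cF)$ the identity component of the group of all elements of $K$
(resp.\ of $K_x$) that preserve $V$ and each leaf. Its Lie algebra $\cq(V,\cF)$
consists of the elements $T$ with $[T,V]\subset V$ and $\ad T|_V\in\ck(\cF)$. We
call $(V,\cF)$ an {\it admissible pair} in $\cp$ (resp.\ in $\cv$) if its sections
are totally real and $Q(V,\cF)$ is transitive on each leaf. Congruence of pairs
refers to $K$ (resp.\ $K_x$). In this section we express the classification
problem in terms of admissible pairs.

\begin{prop}\label{geodesic}
Let $H$ act nontrivially and polarly with a totally geodesic orbit
$F=H\cdot o\neq M$. Put $\cf=T_oF$ and $\nu=\cf^\perp$, and let $\cF$ be the slice
foliation. Then $(\nu,\cF)$ is admissible in $\cp$, we have
$[\cf,\cf]\subset\cq(\nu,\cF)$, and $H$ has the same orbits as the group with Lie
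algebra $\cq(\nu,\cF)+\cf$.

Conversely, every admissible pair $(\nu,\cF)$ in $\cp$ with $\nu\neq0$, for which
$\cf=\nu^\perp$ satisfies $[\cf,\cf]\subset\cq(\nu,\cF)$, arises in this way. Two
such actions are orbit equivalent if and only if their pairs are congruent.
\end{prop}

\begin{proof}
Put $\cq=\cq(\nu,\cF)$ and let $X\in\ch$. The Killing fields $X$ and
$X_\cp\in\cf$ are tangent to $F$, so $X_\ck$ normalizes $\cf$ and $\nu$. By (A1)
and (\ref{adj}) we get $X_\ck\in\cq$. For $X,Y\in\ch$ we have
$[X,Y]_\ck=[X_\ck,Y_\ck]+[X_\cp,Y_\cp]$, and therefore $[\cf,\cf]\subset\cq$.
Thus $\cq+\cf$ is a $\theta$-stable subalgebra containing $\ch$. The corresponding
group $\Exp(\cf)Q(\nu,\cF)$ is closed, and by (A2) it has the same orbits as $H$.

Suppose that a section $\sigma$ is not totally real. Being a Lie triple system, it
contains orthonormal vectors $U,U'$ in one $\F$-line. Put $T=[U,U']$. Since
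$[\cf,\cf]\subset\cq$, equation (\ref{adj}) gives $T\perp[\cf,\cf]$, and hence
\begin{equation}\label{Tf}
\langle[T,\cf],\cf\rangle=0.
\end{equation}
Assume first that all leaves are points, so that $\sigma=\nu$. Then $\ad T$
preserves $\nu$ and $\cf$, so it vanishes on $\cf$. This forces $\cf\subset\F U$.
Now $\sigma$ contains an $\F$-line perpendicular to $\F U$, and the same argument
puts $\cf$ into that line as well. Hence $\cf=0$ and $H$ is trivial, which was
excluded.

In the remaining case, (A3) shows that every section lies in an $\F$-line. Two
sections with a common nonzero vector lie in the same $\F$-line. As
$\dim\sigma\geq2$, the last statement of (P2) gives $\nu\subset\F U$. Then
$(\F U)^\perp\subset\cf$, which contradicts (\ref{Tf}). So $(\nu,\cF)$ is
admissible.

For the converse, $\cq+\cf$ is a subalgebra whose group has the totally geodesic
orbit $\exp_o\cf$. It acts polarly by (A1) and (\ref{adj}), and nontrivially
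because $\cp$ is not totally real.

Finally, $F$ is the only totally geodesic orbit. Indeed, any two orbits have finite
Hausdorff distance, and a totally geodesic submanifold of positive dimension is
determined by its ideal boundary. If $F=\{o\}$, a second fixed point would give a
fixed vector $U\neq0$. It would lie in every section, and so no section would
contain a nonzero vector of $\F U\ominus\R U$, which is absurd. An orbit
equivalence may therefore be assumed to fix $o$, and then it is a congruence of the
pairs. Congruent pairs obviously give conjugate groups.
\end{proof}

Now let $(V,\cF)$ be admissible in $\cv$, put $\cw=\cv\ominus V$, and let $\cb$ be
either $0$ or $\ca$. We denote by $H(V,\cF,\cb)$ the connected subgroup of $G$ with
Lie algebra
$$
\cq(V,\cF)+\cb+\cw+\cz.
$$
It is closed, being the product of a compact group and a closed subgroup of $AN$.

\begin{thm}\label{reduction}\
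\begin{enumerate}
\item[(i)] The group $H(V,\cF,\cb)$ acts polarly. A section is tangent to
$(\ca\ominus\cb)+\sigma_1$, where $\sigma_1$ is a section of $\cF$.
\item[(ii)] Every nontrivial polar action on $M$ has a totally geodesic orbit or is
orbit equivalent to the action of some $H(V,\cF,\cb)$. Its sections are totally
real.
\item[(iii)] The actions of $H(V,\cF,\cb)$ and $H(V',\cF',\cb')$ are orbit
equivalent if and only if $\cb=\cb'$ and the two pairs are congruent.
\item[(iv)] A totally geodesic orbit of $H(V,\cF,\cb)$ is congruent to $\F H^k$ for
some $k\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The subspace $\sigma=(\ca\ominus\cb)+\sigma_1$ is totally real and is a section
of the slice representation. For $U,U'\in\sigma_1$, the bracket $[U_\cp,U'_\cp]$
lies in $\ck_x$ by (\ref{vv}), and it is perpendicular to $\cq(V,\cF)$ by
(\ref{adj}). Also $[B,U_\cp]=U_\ck$ is perpendicular to the Lie algebra, because
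$U\perp\cw$. Now apply (A1).

\smallskip
(ii) Let $H$ act nontrivially and polarly without a totally geodesic orbit. Then
$H$ fixes a point $x\in M(\infty)$, so $\ch\subset\ck_x+\ca+\cn$. Let $\cc$ be the
projection of $\ch$ to $\ck_x$. The projection of $\ch$ to $\ca+\cn$ is
$T_o(H\cdot o)$. We first show that, after conjugating $H$ by an element of $N$,
\begin{equation}\label{graded}
T_o(H\cdot o)=\cb+\cw+\cz',\qquad[\cc,\cw]\subset\cw,\qquad[\cw,\cw]\subset\cz',
\end{equation}
for some subspaces $\cb\subset\ca$, $\cw\subset\cv$ and $\cz'\subset\cz$.

Suppose that $\ch$ contains an element $B+T+Y$ with $T\in\ck_x$ and $Y\in\cn$. The
eigenvalues of $\ad(B+T)$ on $\ck_x+\ca$, $\cv$ and $\cz$ have real parts $0$, $1$
and $2$. In particular it is invertible on $\cv$ and on $\cz$, so two successive
conjugations remove the two components of $Y$. Then $\ch$ is invariant under
$\ad(B+T)$, and hence
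\begin{equation}\label{split}
\ch=(\ch\cap(\ck_x+\ca))+(\ch\cap\cv)+(\ch\cap\cz).
\end{equation}
This gives (\ref{graded}) with $\cb=\ca$.

Otherwise $\ch\subset\ck_x+\cn$. The projection $\cw_0$ of the ideal $\ch\cap\cn$
to $\cv$ is $\cc$-invariant. For $T+Y\in\ch$ with $T\in\cc$ and $Y\in\cn$, let
$\varphi(T)$ be the component of $Y$ in $\cv\ominus\cw_0$. This is a well-defined
$1$-cocycle on $\cc$. The first cohomology of a compact Lie algebra vanishes for
orthogonal modules without fixed vectors. Therefore
$\varphi(T)=[T,Y_0]+\varphi_0(T)$ for some $Y_0\in\cv$, where the values of
$\varphi_0$ are annihilated by $\cc$. After conjugation by $\Exp Y_0$, the
projection of $\ch$ to $\cv$ is the $\cc$-invariant subspace
$\cw=\cw_0+\varphi_0(\cc)$.

The orbits now lie in horospheres centred at $x$. The unit normal field of these
horospheres is thus tangent to each section at its regular points, and by
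continuity at all of its points. So every section $\sigma$ of the slice
representation contains $B$. It is then invariant under $(\ad B)^2$, and hence is
the sum of its intersections with $\ca$, $\cv$ and $\cz$. The same holds for the
normal space $\nu=H_o\cdot\sigma$, since $H_o\subset K_x$. Thus
$T_o(H\cdot o)=\cw+\cz'$. For $X,X'\in\cw$ choose $T,T'\in\cc$ with
$T+X,T'+X'\in\ch$. The $\cz$-component of their bracket is $[X,X']$, which
therefore lies in $\cz'$. This proves (\ref{graded}) with $\cb=0$.

Put $V=\cv\ominus\cw$ and $W=\cz\ominus\cz'$. The decomposition
$\nu=(\ca\ominus\cb)+V+W$ is $H_o$-invariant. Our next aim is to prove that $W=0$.
Suppose that $0\neq Z\in W$, let $X\in\cw$, and choose $T\in\ck_x$ with
$T+X\in\ch$. By (P1), every $U\in V$ lies in a section together with $Z$. So (A1)
and (\ref{vz}) give $\langle[U,X],Z\rangle=0$. By (\ref{graded}) this also holds
for $U\in\cw$. Thus $\ad X:\cv\to\cz$ is not onto, and $X=0$. We conclude that
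$\cw=0$.

If $\cb=\ca$, then (\ref{split}) shows that $H\cdot o=\Exp(\cz')A\cdot o$. This is a
totally geodesic subspace of $\F H^1$, contrary to our assumption. If $\cb=0$, then
$\sigma$ contains $B$ and nonzero vectors from both $\cv$ and $\cz$. It is neither
totally real nor contained in an $\F$-line. By (A3) the leaves are points, so
$\sigma=\nu\supset\ca+\cv$. Then $\sigma=\cp$ by (\ref{vv}), and $H$ is trivial.
This contradiction shows that $W=0$.

We now have $\sigma=(\ca\ominus\cb)+\sigma_1$, where $\sigma_1$ is a section of the
restriction $\cF$ of the slice foliation to $V$. Let $U,U'\in\sigma_1$. If
$\cb=\ca$, then $\cz\subset\ch$, and (A1) with the first part of (\ref{vv}) gives
$[U,U']=0$. If $\cb=0$, the second part of (\ref{vv}) gives
$[U,U']\in\sigma\cap\cz=0$. In both cases $\sigma$ is totally real and
$[U_\cp,U'_\cp]\in\ck_x$. By (A1) this bracket is perpendicular to $\cc$. Since
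$\cc$ normalizes $V$, we obtain $\cc\subset\cq(V,\cF)$ from (\ref{adj}). Hence
$(V,\cF)$ is admissible and $H\subset H(V,\cF,\cb)$. The orbits of these groups
through $o$ are closed, connected and of equal dimension, so they coincide. The
slice foliations coincide as well, and (A2) applies. For actions with a totally
geodesic orbit, the sections are totally real by Proposition \ref{geodesic}.

\smallskip
(iii) Only the necessity needs a proof. Assign the coordinates $(Y,s)$ to the point
$\Exp(Y+Z)\Exp(sB)\cdot o$, where $Y\in\cv$ and $Z\in\cz$. The orbits of
$H(V,\cF,\cb)$ cut each horosphere $s=\text{const}$ in the sets $\{Y\in\cw+L\}$,
with $L$ a leaf of $\cF$. All orbits have the same set $\Lambda$ of accumulation
points in $M(\infty)$. If $\cb=0$, then $\Lambda=\{x\}$. If $\cb=\ca$, then
$\Lambda\setminus\{x\}$ is a nonempty orbit of $\Exp(\cw+\cz)$. So the existence of
an orbit equivalence $g$ implies $\cb=\cb'$.

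We claim that $g$ can be chosen to fix $x$. This is clear if $\cb=0$. If
$\cb=\ca$, let $\hat H$ and $\hat H'$ be the identity components of the groups of
isometries preserving each orbit of the respective action. Then
$g\hat Hg^{-1}=\hat H'$. If $\hat H$ fixes $x$, then $\Exp\cz\subset\hat H'$ fixes
$gx$, and so $gx=x$. If not, $\hat H$ is transitive on $\Lambda$. As
$g^{-1}x\in\Lambda$, we can then correct $g$ by an element of $\hat H$.

Thus $g\in K_xAN$ acts by $(Y,s)\mapsto(Y_0+e^{s_0}\Ad(k)Y,s+s_0)$ with
$k\in K_x$, and maps the sets $\cw+L$ onto the sets $\cw'+L'$. The leaves are
compact, so $\Ad(k)\cw=\cw'$, and the $V'$-component of $Y_0$ is a point leaf.
Homotheties and translations by point leaves preserve $\cF'$. Therefore $\Ad(k)$
maps $(V,\cF)$ to $(V',\cF')$.

\smallskip
(iv) Every orbit contains an orbit of $\Exp\cz$, which is a horosphere in some
$\F H^1$. A totally geodesic orbit must contain this $\F H^1$, and the assertion
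follows from the list in Section 2.
\end{proof}

\section{The classification}

It remains to find the admissible pairs. We treat the two cases separately.

\medskip
\fbox{$M=\H H^n$}
We need the admissible pairs in $\H^m$ with respect to $Sp(m)Sp(1)$, where $m=n-1$
for $\cv$ and $m=n$ for $\cp$. For $\lambda\in\H$ put $J_\lambda X=X\bar\lambda$,
so that $J_\lambda J_\mu=J_{\lambda\mu}$. A real subspace $V\subset\H^m$, with
orthogonal projection $\pi_V$, carries the linear map
$$
P:\Im\H\to\so(V),\qquad P_q=\pi_VJ_q|_V.
$$
The sections of an $s$-foliation $\cF$ of $V$ are totally real exactly when
$P_q\in\ck(\cF)$ for all $q$.

Let $i_1,i_2,i_3$ be the standard basis of $\Im\H$, and define
$r_a(\lambda)=\lambda\bar i_a$ on $\H$. For any Euclidean space $V$ and any linear
map $P:\Im\H\to\so(V)$, consider the symmetric operator
$$
\cG=1+\sum_{a=1}^3P_{i_a}\otimes r_a\qquad\text{on }V\otimes_\R\H.
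$$
We call $\frac14\operatorname{rank}\cG$ the {\it size} of $(V,P)$.

\begin{lem}\label{gram}\
\begin{enumerate}
\item[(i)] There is a linear isometric embedding $V\to\H^m$ inducing $P$ if and
only if $\cG\geq0$ and the size is at most $m$. The size is then the quaternionic
dimension of the span $\H V$.
\item[(ii)] A linear isometry $f:V\to V'$ between subspaces of $\H^m$ extends to an
element of $Sp(m)Sp(1)$ if and only if there is $R\in SO(\Im\H)$ with
$fP_qf^{-1}=P'_{Rq}$ for all $q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X,Y\in V\subset\H^m$ we have
$$
\langle J_\lambda X,J_\mu Y\rangle=\langle J_{\bar\mu\lambda}X,Y\rangle
=\langle\cG(X\otimes\lambda),Y\otimes\mu\rangle.
$$
So $X\otimes\lambda\mapsto J_\lambda X$ identifies $(V\otimes\H)/\ker\cG$, with the
inner product given by $\cG$ and left multiplication on the factor $\H$, with the
quaternionic Euclidean space $\H V$. Conversely, if $\cG\geq0$, this quotient is a
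quaternionic Euclidean space in which $V\otimes1$ induces $P$. This proves (i).

The condition in (ii) is clearly necessary. If it holds, we use a suitable
$J_\lambda$ with $|\lambda|=1$ to reduce to $R=1$. Then $f\otimes1$ induces an
$\H$-linear isometry $\H V\to\H V'$, which extends to an element of $Sp(m)$.
\end{proof}

We now define four types of {\it blocks} $(V,\cF,P)$. Here $d=\dim V$. When a
symmetric space $S$ is mentioned, it is compact, simply connected and irreducible,
$V$ is its tangent space, and $\cF$ consists of the orbits of its connected
isotropy group.

\medskip
(R) Either $V=\R$ with point leaves, or $S$ is a sphere or has rank at least two.
We put $P=0$. The size is $d$.

\medskip
(C) The space $S$ is Hermitian, possibly $\C P^l$, with complex structure $I$. We
put $P_q=\langle c,q\rangle I$, where $c\in\Im\H$ and $0<|c|\leq1$. The size is $d$
if $|c|<1$, and $d/2$ if $|c|=1$.

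\medskip
(H) We take $V=\H^l$ with its own quaternionic structure $I_q$, foliated by
concentric spheres. We put $P_q=I_{Cq}$, where $C$ is an endomorphism of $\Im\H$ of
rank at least two. Write $C=R_1\operatorname{diag}(c_1,c_2,c_3)R_2$ with
$R_1,R_2\in SO(3)$ and $c_1\geq c_2\geq|c_3|$. We require $c_1+c_2-c_3\leq1$. The
size is $l$ times the number of nonzero terms among
\begin{equation}\label{four}
1+c_1+c_2+c_3,\quad1+c_1-c_2-c_3,\quad1-c_1+c_2-c_3,\quad1-c_1-c_2+c_3.
\end{equation}
The block is called {\it round} if $C$ is a real multiple of a rotation.

\medskip
(E) The space $S$ is $S^3$ or has rank at least two, and $\tau$ is an isomorphism
from $\spp(1)=\Im\H$ onto an ideal of its isotropy algebra. Under $\tau$, the
complexification of $V$ is a multiple of the irreducible representation of some
dimension $j+1$. We put $P=c\tau$, where $c\neq0$ and
$$
-\frac1{j+2}\leq c\leq\frac1j.
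$$
The size is $\frac{j}{2j+2}d$ if $c=\frac1j$, it is $\frac{j+2}{2j+2}d$ if
$c=-\frac1{j+2}$, and it is $d$ otherwise. Cartan's list of symmetric spaces gives
the following possibilities.
$$
\begin{array}{c|l}
j&S\\ \hline
1&SU(l+2)/S(U(2)U(l))\ (l\geq2),\quad SO(l+4)/SO(4)SO(l)\ (l\geq3),\\
 &G_2/SO(4),\quad F_4/Sp(3)Sp(1),\quad E_6/SU(6)Sp(1),\\
 &E_7/\Spin(12)Sp(1),\quad E_8/E_7Sp(1)\\
2&SO(l+3)/SO(3)SO(l)\ (l\geq1)\\
3&G_2/SO(4)\\
4&SU(3)/SO(3)
\end{array}
$$
The pair $(S,j)$ determines $\tau$ up to an isometry of $V$ preserving $\cF$.
Indeed, the automorphisms of $\spp(1)$ are inner. Two ideals with the same $j$
occur only for real Grassmannians, counting
$SU(4)/S(U(2)U(2))=SO(6)/SO(4)SO(2)$ as one of them. There they are exchanged by
a reflection in $O(4)$ or by interchanging two equal factors.

\medskip
In each case the inequalities express $\cG\geq0$, and the sizes are read off from
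the eigenvalues of $\cG$, as follows. For (C) the eigenvalues are $1\pm|c|$, with
equal multiplicities. For (H) we may assume that $C$ is diagonal. The operators
$I_{i_a}\otimes r_a$ are then commuting traceless involutions with product $1$, so
the eigenvalues are the numbers (\ref{four}), each with multiplicity $4l$. For (E),
recall that the Casimir operator $\sum\tau(i_a)^2$ equals $-j(j+2)$. Apply this to
$\tau$, to $r$ and to their tensor product. By the Clebsch-Gordan formula,
$\sum\tau(i_a)\otimes r_a$ has the eigenvalues $-j$ and $j+2$, with multiplicities
in the ratio $(j+2):j$.

\medskip
A finite list of blocks is {\it allowed} if it has no block of type (E), or if it
has exactly one and all its other blocks are of type (R) or round of type (H). Its
{\it size} is the sum of the sizes, and its {\it rank} is the sum of the dimensions
of the sections. Two lists are {\it equivalent} if they differ by the following
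operations:
\begin{itemize}
\item reordering the blocks;
\item replacing $c$ by $-c$ in one block of type (C);
\item replacing $C$ by $RC$, with $R\in SO(3)$, in one block of type (H);
\item replacing $c$ by $Rc$ in all blocks of type (C) and $C$ by $CR^{-1}$ in all
blocks of type (H), with one and the same $R\in SO(3)$.
\end{itemize}
Blocks of type (R) are identified by $S$ (or by $V=\R$), and blocks of type (E) by
$(S,j,c)$.

\begin{thm}\label{pairs}
The admissible pairs in $\H^m$ are precisely the $\H$-orthogonal sums of the blocks
in an allowed list of size at most $m$, equipped with the product foliation. Two
such pairs are congruent if and only if their lists are equivalent.
\end{thm}

\begin{proof}
Let $(V,\cF)$ be admissible. Put $Q=Q(V,\cF)$, with Lie algebra $\cq$, and
decompose $V$ as in (P2). Since $P_q\in\ck(\cF)$, the map $P$ vanishes on $V_0$ and
is the sum of maps $P^i:\Im\H\to\ck_i$. In particular the summands are
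$\H$-orthogonal. The space $V_0$ is a sum of blocks of type (R), and so is each
$V_i$ with $P^i=0$.

The factor $Sp(1)$ defines a homomorphism $\rho:Q\to SO(\Im\H)$ with
$kP_qk^{-1}=P_{\rho(k)q}$ on $V$. Fix $i$ with $P^i\neq0$. Let $Q_i$ be the image of
$Q$ in $K_i$, with Lie algebra $\cq_i$, and put $E=P^i(\Im\H)\subset\ck_i$. The
group $Q_i$ has the same orbits as $K_i$. We determine $P^i$ in three cases. The
inequalities for the parameters then follow from Lemma \ref{gram}.

\smallskip
{\it Case 1: $Q$ acts trivially on $E$.} If $S_i$ has rank at least two, then $E$
is the centre of $\ck_i$ by (P3a). So $S_i$ is Hermitian and the block is of type
(C). If $S_i$ has rank one, the commutant of $Q_i$ is $\C$ or $\H$ by Schur's
lemma, and $E$ lies in its imaginary part. The block is of type (C) if $\dim E=1$,
and of type (H) otherwise.

\smallskip
{\it Case 2: $Q$ acts nontrivially on $E$ and $\rho(Q)\cong SO(2)$.} Then
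$\dim E\geq2$. The algebra $[\cq_i,\cq_i]$ commutes with $E$, but the centre of
$\cq_i$ does not. By (P3a) the rank of $S_i$ is one, and by (P4) the group $Q_i$ is
$U(l)$ or $Sp(l)U(1)$. The group $U(1)$ is impossible since $\so(2)$ is abelian. So
is $U(l)$ for $l\geq3$, since the commutant of $SU(l)$ is then $\C$. Hence
$Q_i=Sp(l)U(1)$, which includes $U(2)$, and $E$ lies in the commutant $\H$ of
$Sp(l)$. The block is of type (H).

\smallskip
{\it Case 3: $\rho(Q)=SO(3)$.} Then $E\cong\Im\H$ is irreducible. Write
$\cq=\cq_0\oplus\cs$ as a sum of ideals, with $\cq_0=\ker d\rho$, and identify $\cs$
with $\Im\H$ by means of $\rho$. The action $\tau$ of $\cs$ on $V_i$ is nontrivial,
and $\tau(\cs)$ is an ideal of $\cq_i$.

By (P3b) and (P4), either $\tau(\cs)$ is an ideal of $\ck_i$, or $Q_i=Sp(l)Sp(1)$
with $l\geq2$. In the first case $\cs$ acts trivially on the complementary ideal,
so $E=\tau(\cs)$. In the second case $E$ commutes with the image $\spp(l)$ of
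$\cq_0$, and again $E=\tau(\cs)$. Schur's lemma now gives $P^i=c\tau$. If $S_i$ has
rank at least two or $V_i=\R^3$, the block is of type (E). Otherwise (P4) shows that
$V_i=\H^l$ with $\tau$ a quaternionic structure, and the block is round of type
(H).

\smallskip
A block of type (E) arises only in Case 3, and then all blocks with $P^i\neq0$
belong to Case 3. To see that the list is allowed, suppose that $V_1$ and $V_2$ are
both of type (E). For $i=1,2$ let $K_i'$ be the connected normal subgroup of $K_i$
complementary to the image of $\cs$. Its Lie algebra contains the image of $\cq_0$.
There is a leaf $L_i\subset V_i$ on which $K_i'$ is not transitive. This follows
from (P3b), and is obvious if $V_i=\R^3$. The quotient $L_i/K_i'$ is a connected
homogeneous space of $Sp(1)$ other than a point, so its dimension is at least two.
But $Q$ is transitive on $L_1\times L_2$ by (P1). Hence the three-dimensional group
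$Sp(1)$ is transitive on $(L_1/K_1')\times(L_2/K_2')$, which is impossible.

\smallskip
Conversely, take an allowed list of size at most $m$. By Lemma \ref{gram}(i) its
sum embeds in $\H^m$. We have $P_q\in\ck(\cF)$, so the sections are totally real.
Let the isotropy group of $S$ act on each block of type (R) or (C), and let $Sp(l)$
act on each block of type (H). These groups commute with $P$ and are transitive on
the leaves of their blocks.

If there is a block of type (E), we normalize the round blocks so that $C$ is
scalar, and add two more groups. The first is $K'$, defined as above, acting on the
block of type (E). The second is $Sp(1)$, acting by $\tau$ on that block, by $I$ on
the round blocks, and trivially on the others.

The group generated in this way is transitive on the product leaves. By Lemma
\ref{gram}(ii) each of its elements extends to $Sp(m)Sp(1)$. So the pair is
admissible.

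\smallskip
For the last assertion we use Lemma \ref{gram}(ii) once more. A linear isometry
that respects the foliations preserves $V_0$ and permutes the other summands, since
they are pairwise inequivalent irreducible modules of $\ck(\cF)$. The type of a
block is determined by its leaves and the rank of $P^i$.

On a block of type (C), the isometry takes $I$ to $\pm I$. Both signs can be
realized, because $S$ has an antiholomorphic isometry fixing the base point. On a
block of type (H), the operators $P_q$ generate the algebra $\H$, so the isometry
changes $I$ by a rotation, and every rotation can be realized. On a block of type
(E), the relation $[P_q,P_{q'}]=cP_{[q,q']}$ shows that $c$, and then $j$, is an
invariant, and a rotation of $\Im\H$ can be absorbed by the isotropy group.
Together with the rotation $R$ of Lemma \ref{gram}(ii), these are exactly the
operations defining equivalence.
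\end{proof}

A subspace is quaternionic exactly when its size is a quarter of its dimension. The
blocks with this property are those of type (H) with $C\in SO(3)$ and those of type
(E) with $j=c=1$. An allowed list of such blocks will be called
{\it quaternionic}. Up to equivalence, a quaternionic list of size $m$ is either a
partition of $m$, or a space $S$ from the row $j=1$ of the table together with a
partition of $m-\frac14\dim S$.

\begin{thm}\label{quaternionic}
Every polar action on $\H H^n$, $n\geq2$, that is neither trivial nor transitive is
orbit equivalent to exactly one of the following actions. All of them are polar.
Lists are taken up to equivalence.
\begin{itemize}
\item[(1)] The action of $H(V,\cF,\ca)$, for a nonempty allowed list of size at most
$n-1$. The cohomogeneity is the rank of the list.
\item[(2)] The action of $H(V,\cF,0)$, for a possibly empty allowed list of size at
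most $n-1$. The cohomogeneity is the rank plus one.
\item[(3)] The action of $Q(\cp,\cF)\subset K$, for a quaternionic list of size $n$.
It fixes $o$, and the cohomogeneity is the rank.
\item[(4)] The action with totally geodesic orbit $D^3\subset\H H^1$ whose slice
foliation on $\R\oplus\H^{n-1}$ is given by the block $\R$ and a quaternionic list
of size $n-1$. The cohomogeneity is the rank of the latter plus one.
\item[(5)] The action of $U(k,1)\times Sp(l_1)\times\dots\times Sp(l_r)$, where
$1\leq k\leq n$ and $(l_1,\dots,l_r)$ is a partition of $n-k$. It has the orbit
$\C H^k$ and cohomogeneity $r+1$.
\item[(6)] The action of
$SO^o(k,1)Sp(1)\times Sp(l_1)\times\dots\times Sp(l_r)$, with $k$ and the $l_i$ as
in {\rm(5)}. It has the orbit $\R H^k$ and cohomogeneity $r+\min\{k,3\}$.
\end{itemize}
In {\rm(5)} and {\rm(6)} the first factor is the standard subgroup of $Sp(k,1)$.
\end{thm}

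\begin{proof}
By Theorems \ref{reduction} and \ref{pairs} it remains to determine the pairs
$(\nu,\cF)$ in Proposition \ref{geodesic}. Write $\nu=\nu'\oplus\nu''$ with
$\nu'=\H\cf\ominus\cf$ and $\nu''=(\H\cf)^\perp$. This decomposition is invariant
under $Q(\nu,\cF)$. So both summands are sums of blocks, and the list for $\nu''$ is
quaternionic. We go through the possible orbits $F$.

If $F$ is a point, we obtain (3).

If $F=\H H^k$ with $1\leq k<n$, then $\nu=\nu''$ has a quaternionic list of size
$n-k$. The action in (1) with the same list has the orbit $\H H^k$ and a congruent
slice foliation. The two actions are orbit equivalent by Proposition
\ref{geodesic}.

If $F=D^3$, then $\nu'=\R$ is a block of type (R), so every quaternionic list for
$\nu''$ is allowed. The algebra $[\cf,\cf]$ annihilates $\nu'$ and acts on $\nu''$
by the operators $J_q$, which belong to $\ck(\cF)$. Thus
$[\cf,\cf]\subset\cq(\nu,\cF)$, and we obtain (4).

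If $F=\C H^k$, then $\nu'=\C^ki_2$. Its leaves are spheres. For $k\geq2$ this holds
because $[\cf,\cf]$ contains $\mathfrak{su}(k)$, and for $k=1$ because the sections
are totally real. So $\nu'$ is a block of type (C), and $\nu''$ has no block of type
(E). The list for $\nu''$ is therefore a partition of $n-k$.

If $F=\R H^k$, then $\nu'=\R^k\otimes\Im\H$, and $P$ is a nonzero multiple of the
adjoint action on the second factor. On every nonzero $P$-invariant subspace of
$\nu'$, each $P_q$ with $q\neq0$ is nonzero and has a kernel. So all blocks in
$\nu'$ are of type (E) with $j=2$. There can be only one such block, and hence
$\nu'$ is the block with $S=SO(k+3)/SO(3)SO(k)$ and $c=\frac12$. Again the list for
$\nu''$ is a partition of $n-k$.

The Lie algebras of the groups in (5) and (6) are $\theta$-stable, and their slice
foliations at $o$ are those just found. So these groups act polarly by (A1) and
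(\ref{adj}), and they realize the last two cases.

The actions in (3)--(6) are pairwise inequivalent by Proposition \ref{geodesic} and
Theorem \ref{pairs}. They are inequivalent to those in (1) and (2) by Theorem
\ref{reduction}(iv). The latter are pairwise inequivalent by Theorem
\ref{reduction}(iii) and Theorem \ref{pairs}.
\end{proof}

The lists of rank one consist of a single block, which is $\R$ or is foliated by
spheres. They correspond to the protohomogeneous subspaces classified in
\cite{DDR}. The numbers $|c_a|$ in type (H) are the cosines of the quaternionic
K\"ahler angles. The lists consisting of copies of $\R$ give the foliations of
\cite{DL}.

For an example of a different kind, take the block of type (E) with
$S=SU(3)/SO(3)$ and $c=\frac14$. It is a five-dimensional subspace of $\H^2$, and it
yields polar actions of cohomogeneity two and three on $\H H^3$, neither of which
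has a totally geodesic orbit.

\begin{cor}
Up to orbit equivalence, $\H H^2$ admits exactly $18$ polar actions that are neither
trivial nor transitive. Seven have cohomogeneity one and eleven have cohomogeneity
two.
\end{cor}

\begin{proof}
There are four lists of size one, one for each of the dimensions $1,2,3,4$. There
are four quaternionic lists of size two: the two partitions of $2$, and the spaces
$SU(4)/S(U(2)U(2))$ and $G_2/SO(4)$. So the six cases of Theorem
\ref{quaternionic} contribute $4,5,4,1,2,2$ actions, of which $4,1,1,0,1,0$ have
cohomogeneity one.
\end{proof}

\medskip
\fbox{$M=\O H^2$}
An abelian subspace of $\cv=\R^8$ has dimension at most one, since the kernel of
$\ad X:\cv\to\cz$ is $\R X$ for $X\neq0$. So in an admissible pair $(V,\cF)$ in
$\cv$, either $\dim V\leq1$, or $\cF$ consists of concentric spheres and the
stabilizer of $V$ in $\Spin(7)$ is transitive on them. We therefore omit $\cF$ from
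the notation.

By \cite{BB} and \cite[Section 4]{BT}, a subspace of dimension at least two has
this transitivity property if and only if its dimension is not $5$. Moreover,
$\Spin(7)$ is transitive on the Grassmannian of $k$-planes in $\R^8$ for $k\neq4$,
and its orbit space for $k=4$ is a closed interval. The congruence classes of
nonzero admissible pairs in $\cv$ are thus parametrized by
$$
\mathcal M=\{1,2,3,6,7,8\}\cup(\{4\}\times[0,1]),
$$
where the integer is $\dim V$.

The nontrivial polar actions with a totally geodesic orbit $F\neq M$ are known from
Kollross \cite[Theorem 1.1 and Corollary 1.2]{Ko2}. If $F$ is a point, the group is
conjugate to $\Spin(9)$, $\Spin(8)$, $\Spin(7)SO(2)$ or $\Spin(6)\Spin(3)$.
Otherwise $F$ is neither $D^3$ nor $D^4$, and the orbits are those of the identity
component of the stabilizer of $F$. All these actions are polar.

\begin{thm}\label{cayley}
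Every polar action on $\O H^2$ that is neither trivial nor transitive is orbit
equivalent to the action of exactly one of the following groups. All of them act
polarly.
\begin{itemize}
\item[(1)] With cohomogeneity one: $N$, $\Spin(9)$, $Sp(2,1)Sp(1)$, and
$H(V,\ca)$ for $V\in\mathcal M$.
\item[(2)] With cohomogeneity two and a fixed point: $\Spin(8)$, $\Spin(7)SO(2)$
and $\Spin(6)\Spin(3)$.
\item[(3)] With cohomogeneity two and a totally geodesic orbit of positive
dimension: $SO^o(2,1)G_2$, $SU(2,1)SU(3)$, and $\Spin(k,1)\Spin(8-k)$ for
$k\in\{1,2,5,6,7\}$. These orbits are $\R H^2$, $\C H^2$ and $D^k$, respectively.
\item[(4)] With cohomogeneity two and all orbits contained in horospheres with a
common centre: $H(V,0)$ for $V\in\mathcal M$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{reduction} and the results just quoted show that the list is complete.
Here $H(0,0)=N$ and $H(0,\ca)$ is transitive. The stabilizer of $\O H^1$ has the same
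orbits as $H(\cv,\ca)$, namely $\O H^1$ and the tubes around it. Sections are totally
real, so the cohomogeneity is at most two. By \cite{BB}, the totally geodesic
singular orbits of cohomogeneity one actions are the points, $\O H^1$ and $\H H^2$,
which gives the stated cohomogeneities.

The three groups in (2) have the slice foliations of $S^8\times S^8$,
$SO(10)/SO(2)SO(8)$ and $SU(6)/S(U(2)U(4))$, so they are pairwise inequivalent. All
other inequivalences follow from the uniqueness of the totally geodesic orbit
(Proposition \ref{geodesic}) and from Theorem \ref{reduction}(iii) and (iv).
\end{proof}

Part (1) is the classification of Berndt and Tamaru. Theorems \ref{quaternionic}
and \ref{cayley}, together with \cite{Wu} and \cite{DDK}, give all polar actions on
all noncompact symmetric spaces of rank one.

\end{document}
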